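\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{note}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Inequivalent embeddings of the Koras-Russell cubic]{An elementary proof that the Koras-Russell cubic has inequivalent embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\ba^4$ be the Koras-Russell cubic $x^2y+x+z^2+t^3=0$. Dubouloz, Moser-Jauslin and Poloni found a hypersurface $Y$ which is isomorphic to $X$ but is not the image of $X$ under any automorphism of $\ba^4$. We give a short proof of their theorem which uses neither the Makar-Limanov invariant nor the automorphism group of $X$. The two hypersurfaces are distinguished by the solvability of one linear equation, $\Div\xi+\xi(f)=1$, in polynomial vector fields $\xi$. By the same method, every Koras-Russell threefold of the first kind is isomorphic to uncountably many pairwise inequivalent hypersurfaces of $\ba^4$.
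\end{abstract}

\maketitle

\section{Introduction}

Consider the two polynomials
\[
P=x^2y+x+z^2+t^3\qquad\text{and}\qquad Q=x^2y+(1+x)(x+z^2+t^3)
\]
on the complex affine space $\ba^4$. The zero set $X=V(P)$ is known as the Koras-Russell cubic threefold. The main theorem of Dubouloz, Moser-Jauslin and Poloni in \cite{DMP} states that $Y=V(Q)$ is isomorphic to $X$, and yet no algebraic automorphism of $\ba^4$ carries $X$ onto $Y$.

The interest of this example comes from the problem of deciding whether a hypersurface of $\ba^n$ isomorphic to $\ba^{n-1}$ can be moved to a hyperplane. Although $X$ is not isomorphic to $\ba^3$, as Makar-Limanov showed in \cite{ML}, it is smooth and contractible. Moreover, $X$ and $Y$ are hard to tell apart: they become equivalent if one allows holomorphic automorphisms, or if one adds a variable \cite[\S 6.3]{DMP}.

The proof in \cite{DMP} starts from the Makar-Limanov invariants of all the fibers of $P$ and $Q$, which are computed in \cite{K-ML}. These, together with a study of tangent cones, show that one particular isomorphism $X\to Y$ does not extend to $\ba^4$. To exclude the other isomorphisms, the authors determine the automorphism group of $X$ and prove, with the lifting theorem of \cite{E-M-V}, that all its elements extend. The later treatments \cite{MJ,DMP14} of this group rest on the same invariants and the same lifting theorem. We know of no earlier proof of the inequivalence which avoids locally nilpotent derivations.

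The proof below needs none of these results. For a polynomial $f$, we ask whether some polynomial vector field $\xi$ satisfies
\[
\Div\xi+\xi(f)=1.
\]
The answer does not depend on the coordinates, because the Jacobian determinant of a polynomial automorphism is constant. We write down a solution for $f=\frac56Q$, and we write down a linear form which shows that there is none when $f$ is a nonzero constant multiple of $P$. This is the whole argument, and it is contained in Section \ref{sec:main}. Section \ref{sec:first}, which is not needed for it, applies the method to a question raised by Moser-Jauslin at the end of \cite{MJ}: does every Koras-Russell threefold have inequivalent realizations as a hypersurface? We obtain uncountably many for each threefold of the first kind.

The polynomial $Q$ and the isomorphism $X\to Y$ are taken from \cite{DMP}. The closest precedent for our obstruction is the work of Dubouloz and Finston \cite{D-F}, who distinguish biholomorphic affine threefolds by the de Rham classes of their algebraic volume forms. We use instead the volume form of the ambient space, and the twisted differential $\diff+\diff f\wedge$. This differential is a standard tool in the study of polynomial maps (see \cite{D-S}), and its image in top degree is the kind of subspace studied by Zhao \cite{Zhao}. Classes of volume forms play a similar role in local singularity theory; see \cite{Kou} and the references there.

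\section{Inequivalent hypersurfaces in $\ba^4$}\label{sec:main}

All automorphisms are algebraic. A \emph{vector field} is a derivation $\xi=a_1\partial_x+a_2\partial_y+a_3\partial_z+a_4\partial_t$ with coefficients $a_i\in\C[x,y,z,t]$. Its divergence is $\Div\xi=\partial_xa_1+\partial_ya_2+\partial_za_3+\partial_ta_4$.

\begin{defi}
Two hypersurfaces of $\ba^4$ are \emph{equivalent} if an automorphism of $\ba^4$ maps one onto the other. Two closed embeddings of a variety in $\ba^4$ are \emph{equivalent} if they differ by composition with an automorphism of $\ba^4$.
\end{defi}

\begin{defi}
A polynomial $f\in\C[x,y,z,t]$ is \emph{exact} if there is a vector field $\xi$ such that $\Div\xi+\xi(f)=1$.
\end{defi}

The following statement contains Theorems 2.4 and 5.1 of \cite{DMP}.

\begin{thm}\label{thm:main}
Let $X=V(P)$ and $Y=V(Q)$.
\begin{itemize}
\item[a)] The map $\Phi(x,y,z,t)=(x,(1+x)y,z,t)$ restricts to an isomorphism $\phi:X\to Y$.
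\item[b)] The hypersurfaces $X$ and $Y$ are not equivalent. Thus neither $\phi$ nor any other isomorphism $X\to Y$ is the restriction of an automorphism of $\ba^4$.
\end{itemize}
\end{thm}

\begin{proof}
a) Put $\Psi(x,y,z,t)=(x,(1-x)y-x-z^2-t^3,z,t)$. Then $Q\circ\Phi=(1+x)P$ and $P\circ\Psi=(1-x)Q$, so $\Phi(X)\subset Y$ and $\Psi(Y)\subset X$. The maps $\Psi\circ\Phi$ and $\Phi\circ\Psi$ fix $x,z,t$ and replace $y$ by $y-P$ and $y-Q$ respectively. Hence they are the identity on $X$ and on $Y$ respectively.

b) The polynomials $P$ and $Q$ are irreducible, being of degree one in $y$ with coprime coefficients. If an automorphism $\Xi$ maps $X$ onto $Y$, we therefore have $Q\circ\Xi=\lambda P$ for some $\lambda\in\C^*$. By parts (i) and (ii) of Proposition \ref{prop:exact} below, $\frac56\lambda P$ is then exact. This contradicts part (iii).
\end{proof}

\begin{prop}\label{prop:exact}
\leavevmode
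\begin{itemize}
\item[(i)] If $f$ is exact and $\Xi$ is an automorphism of $\ba^4$, then $f\circ\Xi$ is exact.
\item[(ii)] The polynomial $\frac56Q$ is exact.
\item[(iii)] The polynomial $sP$ is not exact for any $s\in\C^*$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\omega=\diff x\wedge\diff y\wedge\diff z\wedge\diff t$. The polynomial $3$-forms are the contractions $\iota_\xi\omega$ of $\omega$ with vector fields, and
\[
\diff(e^f\iota_\xi\omega)=\bigl(\Div\xi+\xi(f)\bigr)\,e^f\omega .
\]
So $f$ is exact if and only if $e^f\omega=\diff(e^f\eta)$ for some polynomial $3$-form $\eta$. Now $\Xi^*\omega=J\omega$, where the Jacobian determinant $J$ is an invertible polynomial, hence a nonzero constant. Pulling back by $\Xi$ gives $e^{f\circ\Xi}\omega=\diff(e^{f\circ\Xi}J^{-1}\Xi^*\eta)$.

\smallskip
(ii) Write $r=z^2+t^3$ and take
\[
\xi=-x\,\partial_x+(2y+2-r)\,\partial_y+\frac{xz}{2}\,\partial_z+\frac{xt}{3}\,\partial_t .
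\]
Then $\Div\xi=1+\frac56x$, and
\[
\xi(Q)=-x(2xy+1+2x+r)+x^2(2y+2-r)+x(1+x)r=-x .
\]
Therefore $\Div\xi+\xi(\frac56Q)=1$.

\smallskip
(iii) Since $P(\mu^6x,\mu^{-6}y,\mu^3z,\mu^2t)=\mu^6P$, part (i) allows us to assume that $s=1$. We must show that no polynomials $a_1,\dots,a_4$ satisfy
\begin{equation}\label{eq:P}
(\partial_x+2xy+1)a_1+(\partial_y+x^2)a_2+(\partial_z+2z)a_3+(\partial_t+3t^2)a_4=1 .
\end{equation}

The operator $\partial_z+2z$ raises the degree of every nonzero element of $\C[z]$, so its image does not contain $1$. Choose a linear form $M$ on $\C[z]$ which vanishes on this image and has $M(1)=1$. In the same way, choose a linear form $N$ on $\C[t]$ which vanishes on the image of $\partial_t+3t^2$ and has $N(1)=1$. Finally, define a linear form $L$ on $\C[x,y]$ by
\[
L(x^iy^j)=\frac{(-1)^j\,j!}{(2j+1-i)!},
\]
with the convention that $1/n!=0$ for $n<0$. Then $L(1)=1$. We have
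\[
L\bigl((\partial_y+x^2)x^iy^j\bigr)=L(jx^iy^{j-1})+L(x^{i+2}y^j)=0,
\]
since the two terms are opposite if $j\geq1$ and are both zero if $j=0$. Putting $n=2j+2-i$, we also have
\begin{align*}
L\bigl((\partial_x+2xy+1)x^iy^j\bigr)&=L\bigl(ix^{i-1}y^j+2x^{i+1}y^{j+1}+x^iy^j\bigr)\\
&=\frac{(-1)^j\,j!}{n!}\,\bigl(i-2(j+1)+n\bigr)=0 .
\end{align*}
Consequently the linear form $L\otimes M\otimes N$ on $\C[x,y]\otimes\C[z]\otimes\C[t]$ vanishes on each of the four terms on the left of \eqref{eq:P}, and takes the value $1$ on the right. So \eqref{eq:P} has no solution.
\end{proof}

\begin{cor}
The inclusion $X\subset\ba^4$ and the map $\Phi|_X:X\to\ba^4$ are inequivalent closed embeddings.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, they are closed embeddings with inequivalent images.
\end{proof}

\section{Koras-Russell threefolds of the first kind}\label{sec:first}

To separate more than two hypersurfaces, we record which multiples of an equation are exact.

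\begin{note}
For a polynomial $f$, let $\Sigma(f)$ be the set of those $s\in\C^*$ for which $sf$ is exact. Fix integers $d,k,\ell\geq2$, and put $r=z^k+t^\ell$ and $\sigma=\frac1k+\frac1\ell$. To a polynomial $q(u)=\sum_{n\geq1}q_nu^n$ without constant term we associate
\[
F_q=x^dy+x+r+x^{d-1}q(r)\qquad\text{and}\qquad
\widehat q(s)=\sum_{n\geq1}q_n\frac{\sigma(\sigma+1)\cdots(\sigma+n-1)}{(-s)^n}.
\]
\end{note}

The Koras-Russell threefolds of the first kind are the varieties $V(F_0)$ with $k$ and $\ell$ coprime. The shape of $F_q$ is modelled on the polynomials $x^2y+z^2+xq(z^2)$ of Moser-Jauslin and Poloni \cite{MJ-P}; see also \cite{Poloni}.

\begin{thm}\label{thm:family}
Every hypersurface $V(F_q)$ is isomorphic to $V(F_0)$. As $q$ varies, these hypersurfaces fall into uncountably many equivalence classes.
\end{thm}

\begin{proof}
Put $g=q(r)/r$, $h=x^{d-1}g$ and $m=x^{d-2}g^2$. These are polynomials, and $h^2=x^dm$. Replacing $y$ by $y+g$ turns $F_q$ into $H=x^dy+(1+h)(x+r)$. Let $\Phi$ and $\Psi$ be the maps which fix $x,z,t$ and replace $y$ by $(1+h)y$ and by $(1-h)y-m(x+r)$ respectively. Then $H\circ\Phi=(1+h)F_0$ and $F_0\circ\Psi=(1-h)H$, while $\Psi\circ\Phi$ and $\Phi\circ\Psi$ replace $y$ by $y-mF_0$ and $y-mH$. Hence $V(F_0)\cong V(H)\cong V(F_q)$.

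The polynomials $F_q$ are irreducible, for the same reason as $P$ and $Q$. So if $V(F_q)$ and $V(F_{\tilde q})$ are equivalent, Proposition \ref{prop:exact} (i) gives $\Sigma(F_{\tilde q})=\lambda\Sigma(F_q)$ for some $\lambda\in\C^*$.

For all but finitely many $c\in\C$, the polynomial $s^d+s+c$ has $d$ distinct nonzero roots. By Proposition \ref{prop:sigma} below, these roots form the set $\Sigma(F_q)$ for
\[
q(u)=\frac{1}{(d-1)!}\left(-\frac{u}{\sigma}+\frac{c\,u^2}{\sigma(\sigma+1)}\right).
\]
If multiplication by $\lambda$ carries the set of roots for $c$ onto the one for $\tilde c$, then $s^d+s+\tilde c=s^d+\lambda^{d-1}s+\lambda^dc$. This forces $\lambda^{d-1}=1$ and $\tilde c=\lambda c$. Thus each equivalence class accounts for only finitely many values of $c$.
\end{proof}

\begin{prop}\label{prop:sigma}
The set $\Sigma(F_q)$ consists of the zeros in $\C^*$ of
\[
p(s)=\frac{s^{d-1}}{(d-1)!}+s\,\widehat q(s).
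\]
\end{prop}

\begin{proof}
Fix $s\in\C^*$, write $F=F_q$, and let $I$ be the vector space of all polynomials $\Div\xi+s\,\xi(F)$. It suffices to show that $1\equiv p(s)x^{d-1}$ modulo $I$, and that $x^{d-1}\notin I$.

The fields $b\,\partial_y$ with $b\in\C[x,z,t]$ show that $x^d\C[x,z,t]\subset I$. As $2d-2\geq d$, the fields $x^{d-1}r^n(\frac zk\partial_z+\frac t\ell\partial_t)$ then give
\[
(n+\sigma)x^{d-1}r^n+s\,x^{d-1}r^{n+1}\equiv0\qquad(n\geq0),
\]
whence $x^{d-1}q(r)\equiv\widehat q(s)x^{d-1}$. Next, the fields $x^i(x\partial_x-d\,y\,\partial_y)$, for $i=0$ and for $1\leq i\leq d-2$, give respectively
\[
1\equiv\frac{s}{d-1}\,x+s\,x^{d-1}q(r)\qquad\text{and}\qquad x^i\equiv\frac{s}{d-1-i}\,x^{i+1}.
\]
Together these congruences yield $1\equiv p(s)x^{d-1}$.

For the second assertion, let $T:\C[x,y,z,t]\to\C[x^{\pm1},z,t]$ be the $\C[x,z,t]$-linear map with $T(y^j)=(-1)^jj!\,(sx^d)^{-j-1}$. It commutes with $\partial_z$ and $\partial_t$, and evaluation on monomials shows that
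\[
T\bigl((\partial_x+s\,d\,x^{d-1}y)a\bigr)=\partial_xT(a),\qquad
T\bigl((\partial_y+sx^d)a\bigr)=a|_{y=0}.
\]
Write $F=x^dy+r+G$, where $G=x+x^{d-1}q(r)$. Since $x$ divides $G$, the product $S(a)=e^{sG}T(a)$ is a formal Laurent series in $x$ with coefficients in $\C[z,t]$. The properties of $T$ give
\begin{align*}
S(\partial_xa+sa\,\partial_xF)&=\partial_xS(a), & S(\partial_za+sa\,\partial_zF)&=(\partial_z+skz^{k-1})S(a),\\
S(\partial_ya+sa\,\partial_yF)&=e^{sG}a|_{y=0}, & S(\partial_ta+sa\,\partial_tF)&=(\partial_t+s\ell t^{\ell-1})S(a).
\end{align*}
Let $\rho(a)\in\C[z,t]$ be the coefficient of $x^{-1}$ in $S(a)$. The two series in the left column have no term in $x^{-1}$, so
\[
\rho(I)\subset(\partial_z+skz^{k-1})\C[z,t]+(\partial_t+s\ell t^{\ell-1})\C[z,t].
\]
These two operators raise degrees on $\C[z]$ and on $\C[t]$ respectively. As in the proof of Proposition \ref{prop:exact} (iii), there is therefore a linear form $M\otimes N$ which vanishes on $\rho(I)$ and sends $1$ to $1$. Since $\rho(x^{d-1})=1/s$, we conclude that $x^{d-1}\notin I$.
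\end{proof}

\section{Remarks}

\subsection{The origin of the formulas}
Take $(d,k,\ell)=(2,2,3)$. Then $P=F_0$, for which $p(s)=s$. Up to a translation in $y$, the polynomial $Q$ is $F_q$ with $q(u)=u$, for which $p(s)=s-\frac56$. So the constant $\frac56=\frac12+\frac13$ of Section \ref{sec:main} is the only nonzero one that works. For $q=0$ and $s=1$, the form $L$ is the restriction of $\rho$ to $\C[x,y]$:
\[
L(x^iy^j)=(-1)^jj!\operatorname*{Res}_{x=0}\,x^{i-2j-2}e^x\,\diff x .
\]

\subsection{Holomorphic automorphisms and cylinders}
The proof also shows why the obstruction disappears in the two settings where $X$ and $Y$ become equivalent. A holomorphic automorphism need not have constant Jacobian determinant, nor preserve polynomial forms, so Proposition \ref{prop:exact} (i) does not apply to it. After a variable $w$ is added, the field $w\partial_w$ solves $\Div\xi+\xi(f)=1$ for every $f$ which does not involve $w$.

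\subsection{Automorphisms of $X$}
On the way to their theorem, the authors of \cite{DMP} prove that every automorphism of $X$ extends to $\ba^4$ and fixes the origin. Our argument bypasses these results and does not reprove them. It does not even use the fact that $X$ is not isomorphic to $\ba^3$.

\end{document}
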